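\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\ed}{\mathsf e}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathscr L}
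\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\sn}{\mathsf n}
\newcommand{\dd}{\,\mathrm d}

\title{Open KPZ equation from exclusion processes with arbitrary asymmetry and reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive the open KPZ equation, on an interval and on the half-line, from weakly asymmetric exclusion processes whose jump rates are arbitrary apart from having exponential tails. The reservoirs may act on many sites and at different densities, so the boundary need not be close to any product measure. The only relation imposed on the rates is that one effective density at each endpoint lies within order $N^{-1/2}$ of one half, and on the interval we show that this is necessary. The boundary parameters and the renormalization are explicit. The initial data may be deterministic, need no regularity, and include the narrow wedge. On the interval, the stationary measures converge as well. This removes the tuning of the bulk asymmetry and the Liggett-type condition from the theorem of Yang \cite{Y}. The proof corrects the microscopic Cole--Hopf transform until the one remaining singular term can be controlled by a self-normalized Feynman--Kac inequality.
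\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\I$ be $[0,1]$ or $[0,\infty)$. The open Kardar--Parisi--Zhang (KPZ) equation on $\I$ is
\begin{align}
\partial_t\mathbf h=\tfrac D2\partial_X^2\mathbf h-\tfrac{D\lambda}2(\partial_X\mathbf h)^2+\sqrt D\,\xi,\qquad \partial_{\mathbf n}\mathbf h|_{X=\ed}=u_\ed\quad(\ed\in\partial\I).\label{eq:KPZ}
\end{align}
Here $D>0$, $\lambda\ne0$, $\xi$ is space-time white noise, and $\partial_{\mathbf n}$ is the inward derivative. Its Cole--Hopf solution is $\mathbf h=-\lambda^{-1}\log\bZ$, where $\bZ$ solves the stochastic heat equation (SHE)
\begin{align}
\partial_t\bZ=\tfrac D2\partial_X^2\bZ-\lambda\sqrt D\,\bZ\xi,\qquad \partial_{\mathbf n}\bZ|_{X=\ed}=A_\ed\bZ_{t,\ed},\qquad A_\ed=-\lambda u_\ed-\tfrac12\lambda^2.\label{eq:SHE}
\end{align}
The shift by $\lambda^2/2$ is the usual boundary renormalization.

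The equation was proposed in \cite{KPZ} as a universal law for growing interfaces. On the line, Bertini and Giacomin \cite{BG} derived it from the nearest-neighbor exclusion process (ASEP), whose exponentiated height function solves a discrete SHE exactly. Longer jumps destroy this identity. They were treated in equilibrium in \cite{GJ}, and out of equilibrium, for specially chosen asymmetries, in \cite{DT,Y20}. In the presence of a boundary, the following is known.
\begin{itemize}
\item Corwin--Shen \cite{CS} and Parekh \cite{P} treat open ASEP under Liggett's condition on the reservoir rates. Gon\c calves, Perkowski and Simon \cite{GPS} treat it in equilibrium, for reservoirs that preserve a product measure.
\item Yang \cite{Y} allows jumps of bounded length. The asymmetric rates must lie within $N^{-1/2+\beta_{\rm c}}$, for a small $\beta_{\rm c}$, of special values determined by the symmetric rates. The reservoir rates must solve a system of equations extending Liggett's condition. The domain is the interval, and the initial data satisfy moment and H\"older bounds. This is the closest result to ours.
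\item Yang \cite{Y25} removes Liggett's condition for nearest-neighbor jumps, on both domains. There the reservoir flips one spin at rate $\frac14N^2$, plus $N^{3/2}$ times an arbitrary local function.
\item Yang \cite{Y26} derives the half-line equation from Ginzburg--Landau diffusions with a product invariant measure.
\end{itemize}

We remove the restrictions of \cite{Y} just listed, for a class of models that contains those of \cite{Y} and \cite{Y25}. In all of the exclusion models above, creation and annihilation balance at each site to leading order. We do not need this either. For instance, particles may be created only at site $1$ and removed only at site $2$. The boundary then carries a loop of current of order $N^2$, and this boundary layer enters the formula for $u_\ed$.

The proof has three parts.
\begin{itemize}
\item We multiply the Cole--Hopf transform by a correction which cancels the error of order $N$ exactly. A reweighting of the sites near each endpoint cancels the leading boundary error. The corrected transform can be tested against the continuum Neumann heat kernel, so no discrete heat kernel estimates are needed.
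\item An error of order $N^{1/2}$ remains, but it is a sum of terms that are each odd under one exchange. Lemma \ref{lemma:FK} bounds such a sum by the square root of the sum of squares, as if it were a martingale. The lemma holds from every initial state and tolerates an entropy cost of order $N^2$. This is why arbitrary reservoirs and initial data are allowed.
\item This bound makes the remaining error tight, but not small. A further corrector makes it as small as we wish. It exists because the shape formed by three particles performs a recurrent random walk.
\end{itemize}
Several ingredients are borrowed. Correcting a current by a generator term is the idea of Varadhan's non-gradient method \cite{V}. The Feynman--Kac eigenvalue bound is classical \cite[Appendix 1]{KL}, and it is used with a non-invariant reference measure in \cite{BMNS}. The use of the regularity of $\bZ^N$ to remove bounded errors comes from \cite{DT}. The measure in Lemma \ref{lemma:shock} is a shock measure as in \cite{BS}. Effective densities of non-reversible reservoirs were studied by duality in \cite{ELX}.

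\subsection{Definitions}
Put $\e=N^{-1/2}$. Let $L=N$ if $\I=[0,1]$ and $L=\infty$ otherwise. A state is a real height function $h=(h_x)_{0\le x\le L}$ with spins $\eta_x=h_x-h_{x-1}\in\{\pm1\}$. A spin $+1$ is a particle. Write $d_{yz}=\eta_z-\eta_y$. The generator $\sL^N$ consists of the following moves.
\begin{itemize}
\item For $1\le y<z\le L$, exchange $\eta_y$ and $\eta_z$, adding $d_{yz}$ to $h_x$ for $y\le x<z$. The rate is
\[N^2\big(\tfrac12\alpha^N_{z-y}+\tfrac14\e\gamma^N_{z-y}d_{yz}\big).\]
Thus a particle jumps $k$ steps to the left at rate $\frac12N^2(\alpha_k^N+\e\gamma_k^N)$, and to the right at rate $\frac12N^2(\alpha_k^N-\e\gamma_k^N)$.
\item For $1\le y\le L/2$, flip $\eta_y$, adding twice its old value to $h_x$ for $x<y$. The rate is
\[N^2\big(\beta^N_{y,+}\mathbf 1_{\eta_y=-1}+\beta^N_{y,-}\mathbf 1_{\eta_y=1}+\e\,\zeta_y^N(\eta)\big).\]
\item If $L<\infty$, the right endpoint has a reservoir of the same form, with its own coefficients, in the reflected variables $\tilde h_x=h_{L-x}$ and $\tilde\eta_y=-\eta_{L+1-y}$. The bulk dynamics is unchanged by this reflection.
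\end{itemize}
We describe everything at the left endpoint. The corresponding objects at the right endpoint are defined by reflection.

\begin{ass}\label{ass:1}
All rates are nonnegative, as are $\alpha_k^N$ and $\beta^N_{k,\pm}$. For some constants $C,c,n_0>0$,
\[\alpha_k^N+|\gamma_k^N|+\beta^N_{k,+}+\beta^N_{k,-}+\|\zeta^N_k\|_\infty\le Ce^{-ck},\]
and $\zeta_k^N$ depends only on $\eta_1,\dots,\eta_{k+n_0}$. For each $k$ these coefficients converge as $N\to\infty$, to $\alpha_k,\gamma_k,\beta_{k,\pm},\zeta_k$. Finally $\alpha_1>0$, $\sum_kk\gamma_k\ne0$, and at each endpoint some $\beta_{k,\pm}$ is positive.
\end{ass}

\begin{definition}
Set
\begin{align}
D^N=\sum_kk^2\alpha_k^N,\qquad\lambda^N=\frac1{D^N}\sum_kk\gamma_k^N,\qquad\nu_N=N^{3/2}D^N\lambda^N\tanh\frac{\lambda^N}{2\sqrt N},\label{eq:const}
\end{align}
and let $D,\lambda$ be the limits of $D^N,\lambda^N$. Interpolating $h$ linearly in space, define
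\[\mathbf h^N_{t,X}=\e h_{NX}(t),\qquad\bZ^N_{t,X}=\exp(-\lambda^N\mathbf h^N_{t,X}+\nu_Nt).\]
\end{definition}
Expanding $\nu_N$ gives $\frac12D^N(\lambda^N)^2N-\frac1{24}D\lambda^4+o(1)$. The constant $1/24$ of \cite{BG} is therefore the same for all jump laws.

We next define the effective density. Put $\sigma_y=\beta_{y,+}+\beta_{y,-}$ and $\omega_y=\beta_{y,+}-\beta_{y,-}$. Consider the generator of a killed random walk on $\N=\{1,2,\dots\}$,
\[\sK f(y)=\tfrac12\sum_{z\ge1,\,z\ne y}\alpha_{|y-z|}\big(f(z)-f(y)\big)-\sigma_yf(y).\]
By Lemma \ref{lemma:psi}, there is a unique $\psi$ with $\sK\psi=0$ and $\psi(y+1)-\psi(y)\to1$. Set
\[\rho=\frac2D\sum_y\psi(y)\,\omega_y.\]
The weights $\frac2D\psi(y)\sigma_y$ sum to one, so $\rho$ is an average of the mean spins $\omega_y/\sigma_y$ of the reservoirs. The effective density is $(1+\rho)/2$. The same formulas with the $N$-dependent coefficients define $\psi^N$ and $\rho^N$.

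Lastly, let $\sL_0+\e\sL_1$ be $N^{-2}$ times the half-line generator, formed with the limiting coefficients. Its leading part $\sL_0$ is symmetric exclusion with constant reservoir rates. By Lemma \ref{lemma:mu}, its spins have a unique invariant measure $\mu$. If all $\omega_y$ vanish, $\mu$ is the uniform product measure.

\subsection{Main Results}
\begin{ass}\label{ass:2}
At each endpoint, $\sqrt N\rho^N$ converges to a finite limit $\varrho$.
\end{ass}
Under this assumption, the boundary slope at that endpoint is $u=\varrho+\Theta$, where
\begin{align}
\Theta=\frac1D\sum_{k\ge1}\gamma_k\Big[\sum_{y=1}^k\psi(y)+\sum_{y\ge1}\big(\psi(y+k)-\psi(y)\big)\mu(\eta_y\eta_{y+k})\Big]-\frac4D\sum_{y\ge1}\psi(y)\,\mu(\eta_y\zeta_y).\label{eq:Theta}
\end{align}
The series converge absolutely, by Lemma \ref{lemma:mu}.

By a solution of \eqref{eq:SHE} with initial measure $\bZ_0$ we mean an adapted field, continuous for $t>0$, that solves the mild equation with the Robin heat kernel. We also require, for some $\kappa$ and every $T$,
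\begin{align}
\sup_{0<t\le T,\,X\in\I}t^{1/2}e^{-2\kappa X}\int_{|Y-X|\le1}\E\bZ_{t,Y}^2\dd Y<\infty.\label{eq:class}
\end{align}
This is the solution of \cite{CS,P,P22} for the data considered there. Uniqueness is recalled in Section \ref{section:proof}.

\begin{theorem}\label{theorem:main}
Suppose Assumptions \ref{ass:1} and \ref{ass:2} hold, on $\I=[0,1]$ or $\I=[0,\infty)$. Take deterministic initial heights such that $\bZ^N_{0,X}\dd X$ converges vaguely on $\I$ to a measure $\bZ_0$, and
\[\int_0^X\bZ^N_{0,Y}\dd Y\le Ce^{\kappa X}\qquad\text{for some $C,\kappa\ge0$ and all $N,X$.}\]
Then for all $0<t_0<T$, the process $\bZ^N$ converges in law in $\mathscr D([t_0,T],\mathscr C(\I))$ to the solution of \eqref{eq:SHE} with initial data $\bZ_0$ and $u_\ed=\varrho_\ed+\Theta_\ed$. If moreover $\bZ^N_{0,X}\le Ce^{\kappa X}$ and $\bZ^N_0$ converges locally uniformly, then we may take $t_0=0$.
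\end{theorem}
Here $\mathscr C(\I)$ has the locally uniform topology. Assumption \ref{ass:2} cannot be weakened, except by passing to subsequences.

\begin{theorem}\label{theorem:converse}
Suppose Assumption \ref{ass:1} holds on $\I=[0,1]$. Suppose that for some initial data, some $T>0$ and some constants $v_N$, the random variables $\sup_{t\le T,X}|\mathbf h^N_{t,X}-v_Nt|$ are tight. Then $\sqrt N\rho^N$ is bounded at both endpoints.
\end{theorem}

The next statement extends results for nearest-neighbor models in \cite{CK,Y25}.
\begin{corollary}\label{corollary:stat}
Suppose Assumptions \ref{ass:1} and \ref{ass:2} hold on $\I=[0,1]$, and sample the spins from an invariant measure. Then $\mathbf h^N_{0,\cdot}-\mathbf h^N_{0,0}$ converges in law in $\mathscr C([0,1])$ to the stationary measure of the increments of \eqref{eq:KPZ}.
\end{corollary}

\begin{remark}
We comment on the scope of these results.
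\begin{itemize}
\item The narrow wedge is the initial condition $\eta\equiv\operatorname{sgn}\lambda$ with $\bZ^N_{0,0}=|\lambda|\sqrt N$, for which $\bZ_0=\delta_0$. On the interval, \emph{every} sequence of initial configurations is covered along a subsequence, after the vertical shift that makes $\int\bZ_0^N=1$. Random data are handled by conditioning and Skorokhod's representation.
\item The models of \cite{Y} have bounded coefficients and $\omega_y^N=O(N^{-1/2})$, so they satisfy both assumptions along subsequences. Our $\gamma_k$ is the product $\alpha_k\gamma_k$ there.
\item The model of \cite{Y25} has $\alpha_1=1$, $\gamma_1=\lambda$, $\beta_{1,\pm}=\frac14$ and $\psi(y)=y$. We get $u=\lambda-4\mu(\eta_1\zeta_1)$, in agreement with the boundary drift computed in Section 3 of that paper.
\item Nearest-neighbor jumps with $\alpha_1=1$, $\beta_{1,+}=\frac12$, $\beta_{2,-}=\frac14$ and no other reservoirs give $\rho=0$. This is the example with a current loop mentioned above.
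\item We do not treat bulk rates that depend on the configuration, reservoir rates that depend on other spins at leading order, or jump laws with heavy tails.
\end{itemize}
\end{remark}

Section \ref{section:mSHE} derives the corrected microscopic SHE. Section \ref{section:reg} proves moment bounds and tightness, Section \ref{section:block} removes the bounded errors, and Section \ref{section:proof} proves the results above. The appendices construct $\psi$ and $\mu$, compute the boundary parameter, and construct the cubic corrector.

\section{Microscopic Stochastic Heat Equation}\label{section:mSHE}
Fix $T>0$ and take $N$ large. We first reduce the half-line to a finite system. Let $L=RN^2$, with the given left reservoir and with a right reservoir whose only nonzero coefficients are $\beta_{1,\pm}=1$. Drive this system and the half-line system with the same clocks. With probability tending to one, no left reservoir clock at a site beyond $N^2$ rings before time $T$. The leftmost site at which the spins can differ starts at $L$. While it is beyond $2N^2$, it moves left by $k$ at rate at most $CN^2e^{-ck}$. For a large integer $R=R(T)$, the two height functions therefore agree on $[0,N^2]$ until time $T$, with probability tending to one.

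From now on $L\in\{N,RN^2\}$ and $\I_N=[0,L/N]$. In Sections \ref{section:mSHE} and \ref{section:reg} we drop the superscript $N$ from the coefficients and mark limits by $\infty$. Put
\[\theta=-\lambda\e,\qquad\bar\nu=N^{-2}\nu_N=\e D\lambda\tanh(\lambda\e/2),\qquad Z_x=e^{\theta h_x+\nu_Nt},\qquad\sG=N^{-2}(\partial_t+\sL^N).\]
When we expand in $\e$, the coefficients $\alpha,\gamma,\beta,\zeta$ are held fixed and $\e$ is a free small variable. All bounds are uniform in $N$. The present section does not use Assumption \ref{ass:2}.

\subsection{Bulk Correctors}
For $f=\sum_B\hat f(B)\eta_B$ on $\{\pm1\}^\Z$, where $\eta_B=\prod_{y\in B}\eta_y$, let
\[\|f\|_c=\sum_B|\hat f(B)|\exp\Big(c\max_{y\in B}|y|\Big).\]
We call a sequence $f=f^N$ \emph{quasi-local} if it is bounded in some $\|\cdot\|_c$ and each coefficient converges. It then converges to a limit $f^\infty$ in $\|\cdot\|_{c'}$ for $c'<c$. Let $\mathsf E_v$ be the product expectation with mean spin $v$. Let $\tau$ be the shift with $\tau\eta_0=\eta_1$, and let $\eta^{yz}$ be the exchanged configuration. Define
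\begin{align*}
\cL f&=\sum_{y<z}\big(\tfrac12\alpha_{z-y}+\tfrac14\e\gamma_{z-y}d_{yz}\big)\big(e^{\theta d_{yz}\mathbf 1_{y\le0<z}}f(\eta^{yz})-f(\eta)\big),\\
\cT f&=e^{\theta\eta_1}\tau f,\qquad\cD f=e^{\theta d_{01}}f(\eta^{01})-f(\eta).
\end{align*}
These describe how the bulk generator, the shift and the exchange across $\{0,1\}$ act on $Z_0f$. They are analytic in $\e$ and preserve quasi-locality, with a smaller $c$. At $\e=0$ we write them as $S$, $\tau$ and $\nabla_{01}$.

\begin{lemma}\label{lemma:shock}
Let $\Lambda$ be the product expectation under which $\eta_y$ has law proportional to $e^{\theta\eta_y/2}$ for $y\le0$, and to $e^{-\theta\eta_y/2}$ for $y\ge1$. Then $\Lambda(\cL+\bar\nu)=\Lambda(\cT-1)=\Lambda\cD=0$.
\end{lemma}
\begin{proof}
The factor $e^{\theta\eta_1}$ turns the second law into the first, and both have the same normalization. Thus $\Lambda\cT=\Lambda$. A change of variables gives $\Lambda(e^{\theta d_{yz}\mathbf 1_{y\le0<z}}f(\eta^{yz}))=\Lambda f$. Hence $\Lambda\cD=0$, and the pair $(y,z)$ contributes $-\frac12\e\gamma_{z-y}\Lambda(d_{yz}f)$ to $\Lambda\cL f$.

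Let $f$ be local and fix $k=z-y$. It suffices to sum over $|y|\le n$ for a large $n$. Then $\sum_yd_{y,y+k}$ telescopes to $k$ spins on the far right minus $k$ spins on the far left. This is independent of $f$ and has mean $-2k\tanh(\theta/2)$. So $\Lambda\cL f=\e D\lambda\tanh(\theta/2)\Lambda f=-\bar\nu\Lambda f$.
\end{proof}

For a homogeneous polynomial $f$, let $[f]$ be the function on translation classes of sets obtained by summing $\hat f$ over each class. If $f$ is quasi-local and $[f]=0$, then $f=(\tau-1)w$ with $w$ quasi-local and homogeneous of the same degree. To see this, telescope each monomial to its translate with leftmost point $0$.

\begin{prop}\label{prop:bulk}
For every $\varsigma>0$ there are quasi-local $F_2,F_3,G,w_1,w_0,g$, analytic in $\e$, such that $F=1+\e^2F_2+\e^3F_3$ satisfies
\begin{align}
(\cL+\bar\nu)F=(\cT-2+\cT^{-1})\big(\tfrac D2+\e G\big)+\e^2(\cT-1)w_1+\e^3\cD g+\e^4w_0.\label{eq:bulk}
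\end{align}
At $\e=0$, the function $G$ is homogeneous linear and $w_1$ is homogeneous quadratic. Moreover,
\[\mathsf E_0w_0^\infty=\mathsf E_0w_1^\infty=0,\qquad\mathsf E_0(\nabla_{01}g^\infty)^2\le\varsigma^2.\]
\end{prop}
\begin{proof}
Write $H_j=h_j-h_0$, so that $\cT^j1=e^{\theta H_j}$. Define $G$ and $\mathcal K$ by
\[\tfrac D2+\e G=\tfrac12\sum_k\alpha_k\sum_{|j|<k}(k-|j|)e^{\theta H_j},\qquad\mathcal K=\tfrac12\sum_k\alpha_k\big(e^{\theta H_k}+e^{\theta H_{-k}}-2\big).\]
Then $\mathcal K$ is the first term on the right of \eqref{eq:bulk}. The sum of $d_{yz}$ over $y\le0<z$ with $z-y=k$ is $H_k+H_{-k}$. So the terms of order $\e$ cancel, and $(\cL+\bar\nu)1-\mathcal K=\e^2q+O(\e^3)$ with
\[q=\tfrac12\sum_{y\le0<z}(\lambda^2\alpha_{z-y}-\lambda\gamma_{z-y})(1-\eta_y\eta_z)+\tfrac12D\lambda^2-\tfrac14\lambda^2\sum_k\alpha_k(H_k^2+H_{-k}^2).\]
Since $\mathsf E_vH_{\pm k}^2=k(1-v^2)+k^2v^2$ and $\sum k\gamma_k=D\lambda$, we find $\mathsf E_vq=0$ for all $v$. Thus $q$ is homogeneous quadratic, and its coefficients sum to zero.

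\emph{The quadratic corrector.} For $F_2'=\sum_{k\ge1}a(k)\eta_0\eta_k$, following the distance between two particles gives
\[[SF_2'](k)=\sum_{l\ge1,\,l\ne k}(\alpha_{|k-l|}+\alpha_{k+l})\big(a(l)-a(k)\big).\]
By Lemma \ref{lemma:Q}, there is an exponentially decaying $a$ for which this equals $-[q](k)$. Hence $q+SF_2'=(\tau-1)w$ with $w$ homogeneous quadratic.

Let $\mathcal R$ be the substitution $\eta_y\mapsto-\eta_{1-y}$. It commutes with $\cL$, fixes $\mathcal K$ and $q$, and satisfies $\mathcal R\cT\mathcal R=\cT^{-1}$. Put $F_2=\frac12(F_2'+\mathcal RF_2')$ and $W=\frac12(w-\cT^{-1}\mathcal Rw)$. Then $(\cT-1)W=\frac12(1+\mathcal R)(\cT-1)w$, and
\begin{align}
(\cL+\bar\nu)(1+\e^2F_2)-\mathcal K-\e^2(\cT-1)W=\e^3\mathfrak c+O(\e^4)\label{eq:cubic}
\end{align}
for a quasi-local $\mathfrak c$ that does not depend on $\e$.

\emph{The cubic corrector.} The polynomial $\mathfrak c$ has degree at most three. Indeed, $\cL1$ has degree two, the $\e^3$-coefficient of $\mathcal K$ has degree three, and the first-order terms of $\cL$ and $\cT^{\pm1}$ raise the degree by at most one. The left side of \eqref{eq:cubic} is invariant under $\mathcal R$ and under $(\e,\eta)\mapsto(-\e,-\eta)$. So $\mathfrak c$ is odd and $\mathcal R$-invariant, which gives $\mathsf E_v\mathfrak c=\mathsf E_{-v}\mathfrak c=-\mathsf E_v\mathfrak c$. The coefficients of its linear part and of its cubic part therefore each sum to zero. Applying Lemma \ref{lemma:cubic} to the cubic part gives $F_3,g,w'$ with
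\[\mathfrak c+SF_3=\nabla_{01}g+(\tau-1)w',\qquad\mathsf E_0(\nabla_{01}g^\infty)^2\le\varsigma^2.\]
Put $w_1=W+\e w'$. Then \eqref{eq:bulk} holds through order $\e^3$, and we use it to define $w_0$. Lemma \ref{lemma:shock} gives $\Lambda w_0=0$. Letting $N\to\infty$ gives $\mathsf E_0w_0^\infty=0$.
\end{proof}

\subsection{Boundary Correctors}
For $0\le x\le L$, let $f_x$ be $\tau^xf$ with every monomial not contained in $\{1,\dots,L\}$ deleted. As an exception, set $(\cD g)_0=(\cD g)_L=0$. For $0<x<L$, the function $Z_x(\cD g)_x$ is the change in $Z_xg_x$ under the exchange across $\{x,x+1\}$. It is therefore odd under that exchange. Define
\[Y_x=Z_x\big(\tfrac D2+\e G_x\big),\qquad J_x=Y_x-Y_{x-1}+\e^2Z_x(w_1)_x\quad(1\le x\le L),\qquad J_0=J_{L+1}=0,\]
and define the defect $\mathfrak d_x$ by
\begin{align}
\sG(Z_xF_x)=J_{x+1}-J_x+\e^3Z_x(\cD g)_x+\e^4Z_x(w_0)_x+Z_x\mathfrak d_x.\label{eq:defect}
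\end{align}
Finally, put $\psi(0)=0$ and $m_x=\psi(x+1)-\psi(x)$. By Lemma \ref{lemma:psi}, $m_x-1$ decays exponentially.

\begin{lemma}\label{lemma:boundary}
We have $|\mathfrak d_x|\le C\e e^{-c\min(x,L-x)}$, and
\begin{align}
\sum_{x\le L/2}\big[Z_x\mathfrak d_x+(m_x-1)\sG Z_x\big]=\e^2Z_0B^N,\qquad B^N=\tfrac12D\lambda\sqrt N\rho+b^N(\eta).\label{eq:boundary}
\end{align}
Here $b^N$ converges uniformly to a continuous function $b$ on $\{\pm1\}^\N$. If $\rho^\infty=0$, then, with the limiting coefficients,
\begin{align}
\mu(b)=\tfrac12D\lambda\Theta+\tfrac14D\lambda^2.\label{eq:meanb}
\end{align}
The same holds at the right endpoint.
\end{lemma}
\begin{proof}
Compare \eqref{eq:defect} with the shift of \eqref{eq:bulk} by $x$. They differ only through terms containing a reservoir flip, or a site outside $\{1,\dots,L\}$. These have total size $O(e^{-c\min(x,L-x)})$, uniformly for $\e$ in a fixed complex disc. Since $\mathfrak d_x$ is analytic in $\e$ and vanishes at $\e=0$, the first claim follows.

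Up to $O(e^{-cL})$, the left side of \eqref{eq:boundary} divided by $Z_0$ equals the corresponding infinite sum for the half-line. That sum has an expansion $\e\mathcal B_1+\e^2\mathcal B_2+O(\e^3)$, whose coefficients are uniformly convergent series of continuous functions. They depend continuously on the rates.

To find $\mathcal B_1$, take a finitely supported sequence $(a_x)$ and put $\Psi(y)=\sum_{x<y}a_x$. Directly from the rates,
\begin{align}
\sL_0\sum_xa_xh_x=-\sum_y\sK\Psi(y)\,\eta_y-\sum_y\Psi(y)\,\omega_y.\label{eq:linear}
\end{align}
Here we use the coefficients at level $N$. By \eqref{eq:defect}, the partial sum of \eqref{eq:boundary} over $x\le n$ is $\sG\sum_{x\le n}m_xZ_x-J_{n+1}+O(\e^2)Z_0$. Its first-order coefficient is $-\lambda$ times \eqref{eq:linear} with $a_x=m_x\mathbf 1_{x\le n}$, plus a homogeneous linear function concentrated near site $n$. As $n\to\infty$, the coefficient of each fixed $\eta_y$ tends to $\lambda\sK\psi(y)=0$. The constant term tends to $\lambda\sum\psi(y)\omega_y$. Hence $\mathcal B_1=\frac12D\lambda\rho$, and \eqref{eq:boundary} holds with $b=\mathcal B_2^\infty$.

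We prove \eqref{eq:meanb} in Appendix \ref{section:robin}. For the right endpoint, note that $\mathcal R$ turns \eqref{eq:bulk} into an identity of the same form, with $w_1$ replaced by $-\cT^{-1}\mathcal Rw_1$.
\end{proof}

\subsection{Matching Expressions}
Write $\langle Z^jf,\varphi\rangle=N^{-1}\sum_x\varphi(x/N)Z_x^jf_x$. The corrected transform, tested against $\varphi$, is
\[\Phi_t(\varphi)=\langle ZF,\varphi\rangle+N^{-1}\varphi(0)\sum_{x\le L/2}(m_x-1)Z_x+(\text{the same term at the right endpoint}).\]
Put $\delta=N^{-3/2}$ and $K=(2\kappa+2)\sqrt{T+1}$.

\begin{definition}
A function $\varphi\in\mathscr C^3(\I_N)$ is \emph{admissible} with scale $r\in[\delta,T+1]$ and weight $\Gamma>0$ if the following hold: $\varphi'=0$ at both endpoints, $|\varphi^{(j)}|\le r^{-j/2}\Gamma$ for $0\le j\le3$, and $\log\Gamma$ is $K\delta^{-1/2}$-Lipschitz.
\end{definition}
For such a weight, $Z_x\Gamma(x/N)$ changes by a factor of at most $e^{CN^{-1/4}}$ between neighboring sites. Thus sums of its powers are comparable to integrals, and
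\begin{align}
N^{-1}Z_x^j\,\Gamma(x/N)^j\le CN^{-1/4}\langle Z^j,\Gamma^j\rangle,\qquad j=1,2.\label{eq:onesite}
\end{align}

\begin{prop}\label{prop:match}
For admissible $\varphi$, with $\ed$ ranging over the endpoints of $\I_N$,
\begin{align}
(\partial_t+\sL^N)\Phi_t(\varphi)={}&\tfrac D2\Phi_t(\varphi'')+\langle Zw_0,\varphi\rangle-\langle Zw_1,\varphi'\rangle+N^{1/2}\langle Z\cD g,\varphi\rangle\label{eq:match}\\
&+\sum_\ed\varphi(\ed)\,\bZ^N_{t,\ed}B^N_\ed+O\big(N^{-1/4}r^{-1}\langle Z,\Gamma\rangle\big).\nonumber
\end{align}
Let $c_{\mathfrak a}$ be the rate of a move $\mathfrak a$, and $\Delta_{\mathfrak a}$ the resulting change in $\Phi_t(\varphi)$. For each $p\ge2$,
\begin{align}
\sum_{\mathfrak a}c_{\mathfrak a}|\Delta_{\mathfrak a}|^p\le CN^{3-3p/2}\langle Z^p,\Gamma^p\rangle.\label{eq:jumps}
\end{align}
If $r=1$, then with $V=\lambda^2\sum_kk^2\alpha_k(1-\eta_0\eta_k)$,
\begin{align}
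\sum_{\mathfrak a}c_{\mathfrak a}\Delta_{\mathfrak a}^2=\langle Z^2V,\varphi^2\rangle+O\big(N^{-1/4}\langle Z^2,\Gamma^2\rangle\big).\label{eq:bracket}
\end{align}
\end{prop}
\begin{proof}
Write $\varphi_x=\varphi(x/N)$. Multiply \eqref{eq:defect} by $N\varphi_x$ and sum. With $\Delta$ the discrete Neumann Laplacian,
\[N\sum_x\varphi_x(J_{x+1}-J_x)=N\sum_x(\Delta\varphi)_xY_x-\sum_{x\ge1}(\varphi_x-\varphi_{x-1})Z_x(w_1)_x.\]
At interior sites $N^2\Delta\varphi=\varphi''+O(N^{-1}r^{-3/2}\Gamma)$, and $N^{-1}r^{-1/2}\le N^{-1/4}$. At the two endpoints $N^2\Delta\varphi=O(r^{-1}\Gamma)$, because $\varphi'$ vanishes there. By \eqref{eq:onesite}, the display equals $\frac D2\Phi_t(\varphi'')-\langle Zw_1,\varphi'\rangle$ up to the stated error.

In the sum of the defects we may replace $\varphi_x$ by its value at the nearer endpoint. Indeed $|\varphi_x-\varphi_0|\le Cx^2N^{-2}r^{-1}e^{CxN^{-1/4}}\Gamma(0)$, while $\mathfrak d_x$ decays exponentially. Adding the drift of the boundary terms of $\Phi$ and using \eqref{eq:boundary} proves \eqref{eq:match}.

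An exchange across $\{y,y+k\}$ changes $k$ heights, and it changes $F_x$ by $O(\e^2e^{-c|x-y|}+\e^2e^{-c|x-y-k|})$. Hence
\[|\Delta_{\mathfrak a}|\le CN^{-3/2}ke^{CkN^{-1/4}}Z_y\Gamma(y/N).\]
The same bound holds for a flip at a site $y$ at distance $k$ from its endpoint. The rates are at most $CN^2e^{-ck}$, so \eqref{eq:jumps} follows. For $r=1$, the leading part of the jump under an exchange is $N^{-1}k\theta d_{y,y+k}\varphi_yZ_y$, and $d_{y,y+k}^2=2(1-\eta_y\eta_{y+k})$. The flips and the boundary terms of $\Phi$ are absorbed by \eqref{eq:onesite}. This gives \eqref{eq:bracket}.
\end{proof}

\section{Stochastic Regularity Estimates}\label{section:reg}
\subsection{A Self-Normalized Inequality}
The following lemma uses only Assumption \ref{ass:1} and the bound $L\le RN^2$. It holds uniformly over deterministic initial states.

\begin{lemma}\label{lemma:FK}
For $0<x<L$, let $V_x(s,h)$ be deterministic, piecewise continuous in $s$, and odd under the exchange across $\{x,x+1\}$. Put
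\[\mathcal U=\int_0^T\sum_xV_x(s,h(s))\dd s,\qquad\mathcal Q=\int_0^T\sum_xV_x(s,h(s))^2\dd s.\]
There is a constant $C$, independent of $N$ and $V$, such that for all $y>0$,
\begin{align}
\mathbf P(|\mathcal U|>Cy,\ \mathcal Q\le y^2)\le3e^{-N^2}.\label{eq:FK1}
\end{align}
Consequently, for $p\ge2$,
\begin{align}
\|\mathcal U\|_p\le C\|\mathcal Q^{1/2}\|_p+C_pe^{-c_pN^2}\|\mathcal Q^{1/2}\|_{2p}.\label{eq:FK2}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of states with $h_0\in h_0(0)+2\Z$ and $|h_0-h_0(0)|\le C_0N^2$. Then $|\mathcal H|\le e^{CN^2}$. The height $h_0$ jumps at rate $O(N^2)$. So for large $C_0$, the process leaves $\mathcal H$ before time $T$ with probability at most $e^{-N^2}$.

Each move is an involution $h\mapsto h^{\mathfrak a}$. For $f$ supported on $\mathcal H$, the inner product for counting measure therefore satisfies
\[(f,\sL^Nf)=-\tfrac12\sum_{\mathfrak a,h}c_{\mathfrak a}(h)\big(f(h^{\mathfrak a})-f(h)\big)^2+\tfrac12\sum_hf(h)^2\sum_{\mathfrak a}\big(c_{\mathfrak a}(h^{\mathfrak a})-c_{\mathfrak a}(h)\big).\]
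In the last sum, the exchanges contribute $-\frac12N^2\e\sum_{y<z}\gamma_{z-y}d_{yz}$, which telescopes to $O(N^{3/2})$. The flips contribute $O(N^2)$. Let $f^x$ be $f$ composed with the exchange across $\{x,x+1\}$. Since $\alpha_1$ is bounded below,
\[(f,\sL^Nf)\le-cN^2\sum_x\|f^x-f\|^2+CN^2\|f\|^2.\]
As $V_x$ is odd, for every real $a$ we have
\[a(V_x,f^2)=\tfrac a2\big(V_x,(f-f^x)(f+f^x)\big)\le c\|f^x-f\|^2+C_1a^2(V_x^2,f^2).\]
Hence the quadratic form of $\sL^N+N^2\sum_x(aV_x-C_1a^2V_x^2)$ on $\mathcal H$ is at most $CN^2$. The Feynman--Kac formula for the process killed on leaving $\mathcal H$ gives
\[\E\big[\exp\big(N^2(a\,\mathcal U-C_1a^2\mathcal Q)\big);\ \text{no exit}\big]\le e^{CTN^2}|\mathcal H|^{1/2}\le e^{C_2N^2}.\]
Taking $a=\pm1/y$ and using Markov's inequality proves \eqref{eq:FK1}.

For \eqref{eq:FK2}, scale $V$ so that $\|\mathcal Q^{1/2}\|_{2p}=1$, and apply \eqref{eq:FK1} with $y=2^j$ for $|j|\le N^2$. Outside an event of probability $O(N^2e^{-N^2})$, we get $|\mathcal U|\le2C(\mathcal Q^{1/2}+2^{-N^2})$. On that event, use $|\mathcal U|\le(TL\mathcal Q)^{1/2}$ and H\"older's inequality.
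\end{proof}

\subsection{Cole--Hopf Transform}
For the rest of this section, assume the hypotheses of Theorem \ref{theorem:main}, so that $B^N_\ed$ is bounded. Take $\varsigma=1$ and $p\ge24$, and put $U_t(X)=\|\bZ^N_{t,X}\|_p$.

The function $\log\bZ_0^N$ is $C\sqrt N$-Lipschitz, so the bound on the initial mass gives $\bZ^N_{0,X}\le C\sqrt Ne^{\kappa X}$. Each height jumps at rate $O(N^2)$, and each jump multiplies $Z_x$ by at most $e^{C\e}$. This gives the crude bound
\begin{align}
\sup_{t\le T}\|\bZ^N_{t,X}\|_{2p}\le e^{CN^{3/2}}e^{\kappa X}.\label{eq:crude}
\end{align}

\begin{lemma}\label{lemma:mild}
Let $\varphi_s$, $t_1\le s\le t_2$, be admissible with scale $r_s$ and weight $\Gamma_s$. Suppose either that $\partial_s\varphi_s=-\frac D2\varphi_s''$, or that $\varphi_s$ is constant in $s$ and $r_s=1$. Then, with integrals over $[t_1,t_2]$ and $\I_N$,
\begin{align*}
\|\Phi_{t_2}(\varphi_{t_2})-\Phi_{t_1}(\varphi_{t_1})\|_p\lesssim{}&\Big(\iint\Gamma_s^2U_s^2\Big)^{1/2}+\iint r_s^{-5/6}\Gamma_sU_s+\sum_\ed\int\Gamma_s(\ed)U_s(\ed)\\
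&+N^{-11/8}\Big(\iint\Gamma_s^pU_s^p\Big)^{1/p}+e^{-N}\Big(\iint\Gamma_s^2e^{2\kappa Y}\Big)^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
Apply Dynkin's formula and \eqref{eq:match}. In the first case, $\partial_s\varphi_s$ cancels the term $\frac D2\Phi(\varphi'')$. Since $N^{-1/4}\le r^{1/6}$, the remaining drift terms, other than the one with $\cD g$, give the second and third terms. For the term with $\cD g$, use \eqref{eq:FK2} with $V_x=N^{-1/2}\varphi_s(x/N)Z_x(\cD g)_x$. Here $\mathcal Q\lesssim\int\langle Z^2,\Gamma_s^2\rangle\dd s$, so Minkowski's inequality and \eqref{eq:crude} give the first and last terms. For the martingale $M$, use \eqref{eq:jumps} and the inequality $\E|M|^p\lesssim\E\langle M\rangle^{p/2}+\E\sum|\Delta M|^p$ of \cite{Bu}. This gives the first and fourth terms.
\end{proof}

Let $\sH_r(X,Y)$ be the Neumann heat kernel of $\frac D2\partial_X^2$ on $\I_N$, and put $\Gamma_r^\circ(X)=r^{-1/2}e^{-K|X|/\sqrt r}$. By the method of images,
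\[|\partial_X^i\partial_Y^j\sH_r(X,Y)|\le C_{ij}\,r^{-(i+j)/2}\,\Gamma_r^\circ(X-Y),\qquad r\le T+1,\]
uniformly in the length of $\I_N$. Thus $\sH_r(X,\cdot)$ is admissible for $r\ge\delta$, with weight $C\Gamma^\circ_r(X-\cdot)$. The kernel $\sH_\delta$ spreads over $N^{1/4}$ sites, on which $\log Z$ varies by $O(N^{-1/4})$. Hence, deterministically,
\begin{align}
\Phi_t(\sH_\delta(X,\cdot))=\bZ^N_{t,X}\big(1+O(N^{-1/4})\big).\label{eq:point}
\end{align}

\begin{prop}\label{prop:moments}
Put $\bar t=t+N^{-1}$ and
\[\sn_\infty(t)=\sup_Xe^{-\kappa X}U_t(X),\qquad\sn_2(t)=\sup_Xe^{-\kappa X}\|U_t\|_{L^2(\I_N\cap[X-1,X+1])}.\]
For $t\le T$ we have $\sn_\infty(t)\le C\bar t^{\,-1/2}$ and $\sn_2(t)\le C\bar t^{\,-1/4}$. If $\bZ^N_{0,X}\le Ce^{\kappa X}$, then $\sn_\infty(t)\le C$.
\end{prop}
\begin{proof}
Let $\mathsf M$ be the supremum of $\bar t^{\,1/2}\sn_\infty(t)+\bar t^{\,1/4}\sn_2(t)$ over $t\le t_*$. It is finite by \eqref{eq:crude}. Apply Lemma \ref{lemma:mild} to $\varphi_s=\sH_{t-s+\delta}(X,\cdot)$ on $[0,t]$, and use \eqref{eq:point}.

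The initial term is at most $C\int\Gamma^\circ_{t+\delta}(X-Y)\bZ^N_{0,Y}\dd Y$. This is at most $C\bar t^{\,-1/2}e^{\kappa X}$, and its integral over $[X-1,X+1]$ is at most $Ce^{\kappa X}$. So it contributes $O(1)$ to $\mathsf M$. We have $\Gamma_s\lesssim N^{3/4}$ and $\sn_\infty\le N^{1/2}\mathsf M$, so the last two terms of the lemma are $O(N^{-1/8}\mathsf M+1)e^{\kappa X}$.

For the other terms, the choice of $K$ lets $\Gamma_r^\circ$ absorb the weight $e^{\kappa|X-Y|}$. We use $\|(\Gamma_r^\circ)^2\|_{L^2}\lesssim r^{-3/4}$ for the supremum norm, and Young's inequality for the local $L^2$ norm. Their contributions to $\sn_\infty(t)$ and $\sn_2(t)$ are bounded, respectively, by constant multiples of
\begin{gather*}
\Big(\int_0^t\frac{\sn_\infty(s)\sn_2(s)}{(t-s)^{3/4}}\dd s\Big)^{1/2}+\int_0^t\frac{\sn_\infty(s)}{(t-s)^{5/6}}\dd s,\\
\Big(\int_0^t\frac{\sn_2(s)^2}{(t-s)^{1/2}}\dd s\Big)^{1/2}+\int_0^t\frac{\sn_2(s)}{(t-s)^{5/6}}\dd s+\int_0^t\frac{\sn_\infty(s)}{(t-s)^{1/2}}\dd s.
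\end{gather*}
For $a,b\in(0,1)$ we have $\int_0^t(t-s)^{-a}\bar s^{\,-b}\dd s\lesssim\bar t^{\,1-a-b}$. It follows that
\[\mathsf M\le C+C\big((t_*+N^{-1})^{1/6}+N^{-1/8}\big)\mathsf M.\]
So $\mathsf M\le C$ for a small $t_*$ independent of $N$.

On an interval $[t_1,t_1+t_*]$ we argue in the same way with $\sn_\infty$ alone, using $\|(\Gamma_r^\circ)^2\|_{L^1}\lesssim r^{-1/2}$. This gives
\[\sup\sn_\infty\le C\sn_\infty(t_1)+C+C(t_*^{1/6}+N^{-1/8})\sup\sn_\infty.\]
Iterating from $t_1=t_*$, or from $t_1=0$ under the last hypothesis, completes the proof, since $\sn_2\lesssim\sn_\infty$.
\end{proof}

\begin{prop}\label{prop:tight}
On compact subsets of $(0,T]\times\I$, with $\Delta=|X-X'|+|t-t'|^{1/2}$,
\begin{align}
\|\bZ^N_{t,X}-\bZ^N_{t',X'}\|_p\le C(\Delta^{1/4}+N^{-1/8}).\label{eq:holder}
\end{align}
The sequence $\bZ^N$ is tight in the spaces of Theorem \ref{theorem:main}, and its limit points are continuous.
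\end{prop}
\begin{proof}
Fix $t_1$ such that $\sn_\infty\le C$ on $[t_1,T]$, and put
\[\mathbf Y_{t,X}=\Phi_t(\sH_\delta(X,\cdot))-\Phi_{t_1}(\sH_{t-t_1+\delta}(X,\cdot)).\]
Let $t_1\le t\le t'$ and $\Delta\le1$, and write $r=t-s+\delta$ and $r'=t'-s+\delta$. To estimate $\mathbf Y_{t',X'}-\mathbf Y_{t,X}$, apply Lemma \ref{lemma:mild} to $\sH_{r'}(X',\cdot)$ on $[t,t']$, and to $\sH_{r'}(X',\cdot)-\sH_r(X,\cdot)$ on $[t_1,t]$. The latter function is admissible with scale $r$ and weight
\[C\min(1,\Delta/\sqrt r)^{1/4}\big(\Gamma_r^\circ(X-\cdot)+\Gamma^\circ_{r'}(X'-\cdot)\big).\]
The worst singularity that results is $r^{-23/24}$, which is integrable. So $\mathbf Y$ satisfies \eqref{eq:holder} on compact subsets of $[t_1,T]\times\I$.

The second term in $\mathbf Y$ has derivatives bounded in $L^p$ when $t-t_1$ is bounded below. With \eqref{eq:point}, this proves \eqref{eq:holder}. Under the last hypothesis of Theorem \ref{theorem:main} we can take $t_1=0$. The second term is then deterministic and converges locally uniformly on $[0,T]\times\I$.

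On the grid $N^{-2}\Z\times N^{-1}\Z$, distinct points have $\Delta\ge N^{-1}$, so the bound \eqref{eq:holder} is $O(\Delta^{1/8})$. Kolmogorov's criterion, with $p$ large, gives tightness of the interpolation from this grid. In one cell, the number of jumps is dominated by a Poisson variable of bounded mean. The oscillation of $\bZ^N$ in a cell thus has $L^p$ norm $O(\e)$. A compact set meets $O(N^3)$ cells, so the maximal oscillation tends to zero in probability.
\end{proof}

\section{Dynamical One-Block Analysis}\label{section:block}
We keep the hypotheses of Theorem \ref{theorem:main} and fix $0<t_1<t_2\le T$.

\begin{lemma}\label{lemma:bulkrep}
Let $f$ be quasi-local, $j\in\{1,2\}$ and $\varphi\in\mathscr C_c(\I)$. Then
\[\int_{t_1}^{t_2}\langle Z^j(f-\mathsf E_0f^\infty),\varphi\rangle\dd s\longrightarrow0\quad\text{in }L^2.\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:moments} and approximation, we may assume that $f$ is a nonconstant monomial. Shifting it by a fixed distance costs $o(1)$, so let $f=\eta_B\eta_1$ with $B\subset\{y\le0\}$. Put $n=\lfloor N^{7/16}\rfloor$, and discard the sites within $2n$ of an endpoint, which again costs $o(1)$. As in \cite{GJS}, we average only the last spin:
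\[\eta_{x+1}=\frac1n\sum_{i=1}^n\eta_{x+i}+\sum_{i=1}^{n-1}\Big(1-\frac in\Big)(\eta_{x+i}-\eta_{x+i+1}).\]
For $i\ge1$, the exchange across $\{x+i,x+i+1\}$ does not change $Z_x^j\eta_{B+x}$. So the second sum contributes a term as in Lemma \ref{lemma:FK}, with $|V_y|\le CnN^{-1}Z_y^j$ at $O(N)$ sites. By \eqref{eq:FK2}, its $L^2$ norm is $O(nN^{-1/2})=O(N^{-1/16})$.

For the first sum, $Z_{x+n}/Z_x$ is bounded above and below, so
\[Z_x\Big|\frac1n\sum_{i=1}^n\eta_{x+i}\Big|=\frac{Z_x|\log(Z_{x+n}/Z_x)|}{|\theta|n}\le CN^{1/16}|Z_{x+n}-Z_x|.\]
By \eqref{eq:holder}, this is $O(N^{-1/16})$ in every $L^p$.
\end{proof}

\begin{lemma}\label{lemma:bdryrep}
At each endpoint $\ed$ of $\I$, we have $\int_{t_1}^{t_2}\bZ^N_{s,\ed}\big(b^N-\mu(b)\big)\dd s\to0$ in $L^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:holder}, we may freeze $\bZ^N_{s,\ed}$ on each interval of a fine partition that does not depend on $N$. It then suffices to show that the integral of $b-\mu(b)$ over a fixed time interval tends to zero in probability. By Lemma \ref{lemma:mu}, this function is a uniform limit of functions $\sL_0f$ with $f$ local. For such $f$ we have $N^{-2}\sL^Nf\to\sL_0f$ uniformly. By Dynkin's formula, $\int N^{-2}\sL^Nf\dd s$ is $O(N^{-2})$ plus a martingale of variance $O(N^{-2})$.
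\end{proof}

\section{Proofs of the Main Results}\label{section:proof}
Here $D$ and $\lambda$ again denote the limits.

\subsection{Proof of Theorem \ref{theorem:main}}
Let $\bZ$ be a limit point given by Proposition \ref{prop:tight}. Fix $\varphi\in\mathscr C_c^\infty(\I)$ with $\varphi'=0$ on $\partial\I$. It is admissible with $r=1$ and weight $Ce^{-KX}$. For $0<t_1<t_2$, put
\[\mathcal M(\bZ)=\int\varphi\,(\bZ_{t_2}-\bZ_{t_1})\dd X-\frac D2\int_{t_1}^{t_2}\Big(\int\varphi''\bZ_s\dd X-\sum_{\ed\in\partial\I}A_\ed\varphi(\ed)\bZ_{s,\ed}\Big)\dd s.\]
Fix $\varsigma>0$, and let $M^N$ be the Dynkin martingale of the corresponding $\Phi_t(\varphi)$. We examine the terms of \eqref{eq:match}.
\begin{itemize}
\item The terms with $w_0$ and $w_1$ vanish in the limit, by Lemma \ref{lemma:bulkrep}.
\item Assumption \ref{ass:2} implies $\rho^\infty=0$. By Lemma \ref{lemma:bdryrep} and \eqref{eq:meanb}, we may replace $B^N_\ed$ by
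\[\tfrac12D\lambda(\varrho_\ed+\Theta_\ed)+\tfrac14D\lambda^2=-\tfrac D2A_\ed.\]
\item For the term with $\cD g$, apply \eqref{eq:FK2} with $p=2$. By Lemma \ref{lemma:bulkrep},
\[\E\mathcal Q=\mathsf E_0(\nabla_{01}g^\infty)^2\ \E\int_{t_1}^{t_2}\langle Z^2,\varphi^2\rangle\dd s+o(1)\le C\varsigma^2+o(1).\]
\end{itemize}
The last constant involves only the moments of $\bZ^N$, so it does not depend on $\varsigma$. We conclude that
\[\limsup_N\|\mathcal M(\bZ^N)-(M^N_{t_2}-M^N_{t_1})\|_2\le C\varsigma.\]
By \eqref{eq:bracket} and Lemma \ref{lemma:bulkrep}, the increment of $\langle M^N\rangle$ differs from $D\lambda^2\int_{t_1}^{t_2}\int\varphi^2(\bZ^N)^2$ by $o(1)$ in $L^1$.

Let $\Xi$ be a bounded continuous functional of the path on a compact subinterval of $(0,t_1]$. The moment bounds let us pass to the limit in $N$, and then we let $\varsigma\to0$. This gives
\[\E[\mathcal M(\bZ)\,\Xi]=0,\qquad\E\Big[\Big(\mathcal M(\bZ)^2-D\lambda^2\int_{t_1}^{t_2}\!\!\int\varphi^2\bZ^2\Big)\Xi\Big]=0.\]
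Lemma \ref{lemma:mild} and Proposition \ref{prop:moments} give $\|\Phi_t(\varphi)-\Phi_0(\varphi)\|_2\le Ct^{1/4}+o(1)$. Also $\Phi_0(\varphi)\to\int\varphi\dd\bZ_0$. By Fatou's lemma, $\bZ$ inherits the bounds of Proposition \ref{prop:moments}, and in particular \eqref{eq:class}. We may therefore let $t_1\to0$, so the martingale problem holds from time $0$ with initial measure $\bZ_0$.

Now let $\varphi\in\mathscr C_c^\infty(\I)$ be arbitrary. Take $\chi\in\mathscr C_c^\infty([0,1))$ with $\chi(0)=0$ and $\chi'(0)=1$. Apply the above to $\varphi-\varphi'(0)\chi(nX)/n$, corrected likewise at the other endpoint, and let $n\to\infty$. By continuity of $\bZ$, the boundary drift becomes $\frac D2\sum_\ed(\partial_{\mathbf n}\varphi-A_\ed\varphi)(\ed)\bZ_{s,\ed}$. It vanishes when $\varphi$ satisfies the Robin condition.

This is the martingale problem for \eqref{eq:SHE} used in \cite{CS,P}. As there, the martingale representation argument of \cite{KS} provides a white noise for which $\bZ$ is a mild solution. The Robin heat kernel has Gaussian upper bounds for $t\le T$. So the difference of two solutions with the same noise satisfies $\sn_2(t)^2\le C\int_0^t(t-s)^{-1/2}\sn_2(s)^2\dd s$, where $\sn_2$ is now formed with second moments. By \eqref{eq:class} the difference vanishes. The same estimate shows that the Picard iteration converges. The law of $\bZ$ is therefore determined, which completes the proof.\qed

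\subsection{Proof of Theorem \ref{theorem:converse}}
Put $a_N=\lambda^Nv_N-\nu_N$ and $\tilde Z=e^{a_Nt}Z$. By hypothesis, the suprema of $\tilde Z$ and $1/\tilde Z$ up to time $T$ are tight. Proposition \ref{prop:match} holds for $\tilde Z$, with the extra drift $a_N\tilde\Phi_t(\varphi)$. Fix a smooth $\varphi$ with $\varphi'=0$ at the endpoints, and integrate over $[0,T]$. The martingale is tight because its bracket is. The term with $\cD g$ is tight by \eqref{eq:FK1}. The other terms are bounded by $C\sup\tilde Z$, with two exceptions. Hence the sum of these two,
\[a_N\int_0^T\tilde\Phi_s(\varphi)\dd s+\tfrac12D^N\lambda^N\sum_\ed\sqrt N\rho_\ed^N\,\varphi(\ed)\int_0^T\tilde Z_{N\ed}(s)\dd s,\]
is tight. Taking a nonzero $\varphi\ge0$ supported in $(0,1)$ shows that $a_N$ is bounded. Taking $\varphi=1$ near one endpoint and $\varphi=0$ near the other shows that $\sqrt N\rho^N_\ed$ is bounded.\qed

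\subsection{Proof of Corollary \ref{corollary:stat}}
We use two facts from \cite[Proposition 2.4 and Theorem 1.1]{P22}. On $[0,1]$, the solution of the Robin SHE from a nonzero finite nonnegative measure is strictly positive at positive times. The solution, considered up to a positive multiple, has a unique invariant law. They are stated there with unit coefficients, whose values play no role in the proofs.

Shift the initial height so that $\int\bZ_0^N=1$. By compactness, along a subsequence $\bZ^N_{0,X}\dd X$ converges in law to a random probability measure. By Skorokhod's representation and Theorem \ref{theorem:main}, $\bZ^N$ converges to the solution $\bZ$ started from that measure. The law of $\bZ_t^N/\int\bZ^N_t$ does not depend on $t$. The same is then true of $\bZ_t/\int\bZ_t$, which must have the unique invariant law. By strict positivity, $\mathbf h^N_{1,\cdot}-\mathbf h^N_{1,0}$ converges in law in $\mathscr C([0,1])$ to $-\lambda^{-1}\log(\bZ_{1,\cdot}/\bZ_{1,0})$. This limit does not depend on the subsequence.\qed

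\appendix
\section{Well-Posedness of the Boundary Coefficients}
Write $\nabla f(x)=f(x+1)-f(x)$.

\begin{lemma}\label{lemma:Q}
Let $c_{yz}=c_{zy}$ be nonnegative conductances on $\{0,1,\dots\}$ with
\[c_{yz}\le Ce^{-c|y-z|},\qquad\sum_{y<z}c_{yz}\big(f(z)-f(y)\big)^2\ge c\|\nabla f\|_2^2.\]
Let $Q(x,x')$ be the sum of $c_{yz}$ over $y\le\min(x,x')$ and $z>\max(x,x')$. Then $|Q^{-1}(x,x')|\le C'e^{-c'|x-x'|}$. For $f$ with bounded gradient,
\begin{align}
(Q\nabla f)(x)=\sum_{y\le x}\sum_zc_{yz}\big(f(z)-f(y)\big).\label{eq:flux}
\end{align}
If $s$ decays exponentially and sums to zero, then $\sum_zc_{yz}(f(z)-f(y))=s(y)$ has an exponentially decaying solution. These objects converge when the data converge pointwise with uniform constants.
\end{lemma}
\begin{proof}
The form in the hypothesis is $(\nabla f,Q\nabla f)$, so $Q\ge c$ on $\ell^2$. The entries of $Q$ decay exponentially off the diagonal. By Schur's test, conjugating $Q$ by $e^{ax}$ changes it by $O(|a|)$ in norm. For small $|a|$ the conjugate still has a bounded inverse, which gives the decay of $Q^{-1}$. This is the argument of Combes and Thomas \cite{CT}.

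Both sides of \eqref{eq:flux} equal $\sum_{y\le x<z}c_{yz}(f(z)-f(y))$. To solve the equation, take $\nabla f=Q^{-1}\big(\sum_{y\le\cdot}s(y)\big)$ and $f(\infty)=0$. Pointwise convergence with uniform constants implies convergence of $Q$ in norm, which gives the last claim.
\end{proof}

\begin{lemma}\label{lemma:psi}
The function $\psi$ exists and is unique, $\nabla\psi-1$ decays exponentially, and $\sum_y\sigma_y\psi(y)=D/2$. The walk generated by $\sK$ is killed almost surely. The equation $\sK\mathsf r=-\omega$ has a unique bounded solution, and $\mathsf r(y)-\rho$ decays exponentially.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:Q} with $c_{0y}=\sigma_y$ and $c_{yz}=\frac12\alpha_{|y-z|}$ for $y,z\ge1$. The lower bound holds because $\alpha_1>0$ and some $\sigma_y>0$. If $f(0)=0$, then \eqref{eq:flux} reads
\[Q\nabla f(x)=\sum_y\sigma_yf(y)+\sum_{1\le y\le x}\sK f(y).\]
So $\sK f=0$ exactly when $Q\nabla f$ is constant. As $Q1-\frac D2$ decays exponentially, $\nabla\psi=\frac D2Q^{-1}1$ has the stated properties. Every solution with bounded gradient is a multiple of $\psi$, so the only bounded solution is zero. This applies to the probability of surviving forever.

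Finally, take $\mathsf r(0)=0$ and $\nabla\mathsf r=Q^{-1}\big(\sum_{y>\cdot}\omega_y\big)$. Then $\sK\mathsf r=-\omega$. By the symmetry of $Q$, we get $\mathsf r(\infty)=\frac2D\sum_x\nabla\psi(x)\sum_{y>x}\omega_y=\rho$.
\end{proof}

\begin{lemma}\label{lemma:mu}
The generator $\sL_0$ has a unique invariant measure $\mu$ on $\{\pm1\}^\N$. Every continuous $b$ with $\mu(b)=0$ is a uniform limit of functions $\sL_0f$ with $f$ local. If $\rho=0$, then
\begin{align}
\sup_{k\ge1}\sum_y|\mu(\eta_y\eta_{y+k})|<\infty,\qquad\sum_{y<z\le n}|\mu(\eta_y\eta_z)|=o(n).\label{eq:corr}
\end{align}
\end{lemma}
\begin{proof}
Existence follows from compactness. Let $\sK_n$ generate $n$ stirring particles, where the whole system is killed at rate $\sum_{y\in B}\sigma_y$ when it occupies $B$. For $|B|=n$, with $\sK_n$ acting on $B$,
\begin{align}
\sL_0\eta_B=\sK_n\eta_B+\sum_{y\in B}\omega_y\eta_{B\setminus\{y\}}.\label{eq:dual}
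\end{align}
Suppose a finite signed measure $\pi$ annihilates the constants and every $\sL_0f$. By induction on $n$, the bounded function $B\mapsto\pi(\eta_B)$ is annihilated by $\sK_n$. Killing is almost sure by Lemma \ref{lemma:psi}, so this function is zero. Thus $\pi=0$. This proves uniqueness, and density follows from the Hahn--Banach theorem.

Let $\rho=0$. By \eqref{eq:dual}, $\mu(\eta_y)=\mathsf r(y)$, which decays exponentially. For any bounded $f$ and $y\ne z$,
\begin{align}
\sK_2(f\otimes f)(y,z)=\sK f(y)f(z)+f(y)\sK f(z)-\tfrac12\alpha_{|y-z|}\big(f(y)-f(z)\big)^2.\label{eq:product}
\end{align}
So the covariance $\mathsf C(y,z)=\mu(\eta_y\eta_z)-\mathsf r(y)\mathsf r(z)$ satisfies $\sK_2\mathsf C=\frac12\alpha_{|y-z|}(\mathsf r(y)-\mathsf r(z))^2$. The right side lies between $0$ and $f_0\otimes f_0$, for some $f_0(y)=Ce^{-cy}$. Put $f_t=e^{t\sK}f_0$. By \eqref{eq:product} and the maximum principle, $e^{t\sK_2}(f_0\otimes f_0)\le f_t\otimes f_t$; this is a case of Liggett's comparison inequality \cite[Chapter VIII]{L}. Hence
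\[|\mathsf C(y,z)|\le\int_0^\infty f_t(y)f_t(z)\dd t.\]
For finitely supported $f$ we have $f(y)^2\le Cy\,(f,-\sK f)$, so $(f_0,f)^2\le C(f,-\sK f)$. By the spectral theorem, $\int_0^\infty\|f_t\|_2^2\dd t<\infty$. The Cauchy--Schwarz inequality now gives the first bound in \eqref{eq:corr}. The quantity $n^{-1}(\sum_{y\le n}f_t(y))^2$ is at most $\|f_t\|_2^2$, and it tends to zero for each $t$ because $f_t\in\ell^1$. Dominated convergence gives the second bound.
\end{proof}

\section{The Robin Parameter}\label{section:robin}
We prove \eqref{eq:meanb}. We work on the half-line with the limiting coefficients, so $\rho=0$ and $\sG=\bar\nu+\sL_0+\e\sL_1$ on the functions below. Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
\[\chi_x=\chi(x/n),\qquad a_x=\chi_xm_x,\qquad\Psi(y)=\sum_{x<y}a_x,\qquad\mathsf m=\Psi(\infty),\qquad\Sigma=\sum_xa_xh_x.\]
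Summing \eqref{eq:defect} against $\chi_x$ gives, for fixed $n$,
\begin{align*}
\sG\sum_x\big(a_x+\e^2\chi_x(F_2)_x\big)Z_x={}&\sum_x(\Delta\chi)_xY_x-\e^2\sum_{x\ge1}(\chi_x-\chi_{x-1})Z_x(w_1)_x\\
&+\sum_x\chi_x\big[Z_x\mathfrak d_x+(m_x-1)\sG Z_x\big]+O(\e^3).
\end{align*}
Evaluate this at $t=0$ and $h_0=0$, take the coefficient of $\e^2$, and integrate against $\mu$. The term with $F_2$ vanishes by invariance. As $n\to\infty$, \eqref{eq:corr} gives $\mu(h_x^2)=x+o(n)$ for $x\le Cn$, and $\mu((w_1)_x)\to0$ at $\e=0$ as $x\to\infty$. The $\e^2$-coefficient of $Y_x$ is $\frac14D\lambda^2h_x^2+O(1+|h_x|)$. Also $\sum|\Delta\chi|=O(1/n)$ and $\sum_xx(\Delta\chi)_x=1$. We obtain
\begin{align}
\tfrac12D\lambda^2\mathsf m-\lambda\,\mu(\sL_1\Sigma)+\tfrac12\lambda^2\mu\Big(\sL_0\sum_xa_xh_x^2\Big)=\tfrac14D\lambda^2+\mu(b)+o(1).\label{eq:robin}
\end{align}

The function $\sum_xa_xh_x^2-\Sigma^2/\mathsf m$ depends only on finitely many spins. By invariance, the last mean on the left of \eqref{eq:robin} is therefore $\mathsf m^{-1}\mu(\sL_0\Sigma^2)$. Now $\sL_0\Sigma^2$ is $2\Sigma\sL_0\Sigma$ plus the sum of the rates times the squared jumps of $\Sigma$. By \eqref{eq:corr}, the latter has mean
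\[\sum_{y<z}\alpha_{z-y}\big(1-\mu(\eta_y\eta_z)\big)\big(\Psi(z)-\Psi(y)\big)^2+O(1)=Dn\int\chi^2+o(n).\]
For the former we use \eqref{eq:linear}, together with
\[\Sigma=\sum_y\big(\mathsf m-\Psi(y)\big)\eta_y,\qquad\mathsf m-\Psi(y)=n\int_{y/n}^\infty\chi+O(1),\qquad\sK\Psi(y)=\frac D{2n}\chi'(y/n)+O(n^{-2}).\]
Moreover $\sK\Psi(y)$ is exponentially small for $y\ge Cn$. Since $\rho=0$, the sum $\sum\Psi(y)\omega_y$ is exponentially small as well. By \eqref{eq:corr}, the off-diagonal terms contribute $o(n)$, so
\[2\mu(\Sigma\sL_0\Sigma)=-Dn\int_0^\infty\chi'(Y)\int_Y^\infty\chi(X)\dd X\dd Y+o(n)=Dn\int(\chi-\chi^2)+o(n).\]
As $\mathsf m=n\int\chi+O(1)$, it follows that $\mathsf m^{-1}\mu(\sL_0\Sigma^2)\to D$.

Finally, directly from the rates,
\[\sL_1\Sigma=\tfrac12\sum_{y<z}\gamma_{z-y}(1-\eta_y\eta_z)\big(\Psi(z)-\Psi(y)\big)+2\sum_y\Psi(y)\eta_y\zeta_y.\]
We have $\sum_{y\ge1}(\Psi(y+k)-\Psi(y))=k\mathsf m-\sum_{y\le k}\Psi(y)$. By \eqref{eq:corr} and dominated convergence, $\mu(\sL_1\Sigma)-\frac12D\lambda\mathsf m\to-\frac12D\Theta$. Substituting into \eqref{eq:robin} gives $\mu(b)=\frac12D\lambda\Theta+\frac14D\lambda^2$.\qed

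\section{The Cubic Corrector}
\begin{lemma}\label{lemma:cubic}
Let $\mathfrak c$ be quasi-local and homogeneous cubic, with coefficients summing to zero for each $N$. For every $\varsigma>0$, there are a fixed local homogeneous cubic $F_3$ and a quasi-local homogeneous cubic $g$ such that
\[[\mathfrak c+SF_3-\nabla_{01}g]=0,\qquad\mathsf E_0(\nabla_{01}g^\infty)^2\le\varsigma^2.\]
\end{lemma}
\begin{proof}
Call a translation class of three-point sets a \emph{shape}. For each two-point set $B\subset\Z\setminus\{0,1\}$, draw an edge from the shape of $B\cup\{0\}$ to the shape of $B\cup\{1\}$. These edges are the nearest-neighbor moves of one point. For a function $j$ on edges, let $\partial j$ be its inflow minus its outflow at each shape, and put $g_j=\sum_Bj(B)\eta_{B\cup\{0\}}$. Then
\[[\nabla_{01}g_j]=\partial j,\qquad\mathsf E_0(\nabla_{01}g_j)^2=2\|j\|_2^2.\]
A shape of diameter $d$ is joined to $\{0,1,2\}$ by a path of length at most $d$, through shapes of diameter at most $d$. Routing along these paths gives a linear map $\mathsf p$ with $\partial\mathsf pf=f$, for every exponentially decaying $f$ of sum zero. The map $\mathsf p$ preserves exponential decay.

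Let $S^\infty$ be $S$ with the limiting coefficients. Let $\mathcal V$ be the space of exponentially decaying $k$ such that $\partial k=[S^\infty F_3]$ for some local homogeneous cubic $F_3$. We claim that $\mathcal V$ is dense in $\ell^2$. Given the claim, choose $k\in\mathcal V$ with $\|\mathsf p[\mathfrak c^\infty]+k\|_2\le\varsigma/\sqrt2$. The lemma then holds with $g=g_j$, where
\[j=\mathsf p[\mathfrak c]+k+\mathsf p[SF_3-S^\infty F_3].\]

The claim is the absence of harmonic functions of finite energy on a recurrent network; compare \cite[Chapter 9]{LP}. Suppose an element of $\ell^2$ is orthogonal to $\mathcal V$. Since $\mathcal V$ contains all finite cycles, this element is the gradient of a function $f$ on shapes, and $f$ grows at most linearly. Orthogonality to $\mathsf p[S^\infty F_3]$ gives $(f,[S^\infty F_3])=0$ for every $F_3$. So $f$ is harmonic for the symmetric chain that $S^\infty$ induces on shapes.

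Let $\mathcal E$ be the Dirichlet form of this chain. A transposition at distance $k$ is a product of fewer than $2k$ adjacent transpositions. As $\sum k^2\alpha_k<\infty$ and $\alpha_1>0$, the form $\mathcal E$ is comparable to the nearest-neighbor energy. In particular $\mathcal E(f,f)<\infty$. There are $d-1$ shapes of diameter $d$, so the cutoffs $\chi_n=(1-\log(\mathrm{diameter})/\log n)_+$ have energy $O(1/\log n)$.

Let $f_M$ be the truncation of $f$ to $[-M,M]$. Harmonicity gives $\mathcal E(f,\chi_nf_M)=0$. Letting $n\to\infty$ gives $\mathcal E(f,f_M)=0$. Since $\mathcal E(f_M,f_M)\le\mathcal E(f,f_M)$, every $f_M$ is constant. Hence $f$ is constant and its gradient vanishes.
\end{proof}

\end{document}
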